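\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Translation invariant states obtained from entanglement renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The translation invariant states of a quantum spin chain which are given exactly by a multi-scale entanglement renormalization ansatz (MERA) of finite bond dimension are shown to be precisely the matrix product states. In particular, none of them has power-law correlations or logarithmic entanglement. This settles, on the infinite chain, a question of Evenbly and Vidal on enforcing translation invariance in the MERA. At bond dimension $\chi$, the conclusion already follows from $O((\log\chi)^2\log\log\chi)$ layers. Two further results are proved for translation invariant pure states: on the chain, a scale invariant MERA has correlation length zero, and in dimension two or more, every connected two-point function of a MERA vanishes outside a finite set.
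\end{abstract}
\maketitle

\section{Introduction}

A multi-scale entanglement renormalization ansatz, or MERA, is a description of a state of a quantum lattice system by a sequence of layers, each consisting of local unitaries (the disentanglers) and of isometries which replace blocks of sites by single sites. The largest dimension of a site is called the bond dimension. The ansatz was introduced by Vidal~\cite{vidal1, vidal2} in order to describe critical systems. At a fixed bond dimension it can produce power-law correlations and logarithmic entanglement entropy, both of which are impossible for the matrix product states of Fannes, Nachtergaele and Werner~\cite{fnw}. An account of the subject can be found in Evenbly and Vidal~\cite{ev}.

The critical states that one wishes to describe are translation invariant, whereas the network is not: different sites occupy inequivalent positions in it, even if all of its tensors are equal. Evenbly and Vidal~\cite[Section III.A and Table I]{ev} observed that optimized networks are approximately invariant, and left open whether translation invariance can be enforced exactly. Since product states are trivial examples, the problem is to find which translation invariant states occur, and above all whether any of them is critical.

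Obstructions have been found for trees, which are networks without disentanglers. Silvi~\cite{silvi} argued that translation invariance destroys the correlations of a scale invariant binary tree. He noted that the argument fails for the MERA, and suggested that the MERA might escape this conclusion. Jones~\cite{jones} and Kliesch and K\"onig~\cite{kk} proved, for a particular tree and for generic trees respectively, that translations act discontinuously in the continuum limit. When disentanglers are present, the known results concern special classes of states. Exact networks exist for quantum double and string-net models~\cite{av, krv}, which have correlation length zero. The wavelet networks for critical free fermions~\cite{haegeman} are approximate, and Li and Mong~\cite{lm} showed that for free fermion Chern insulators the bond dimension must grow from layer to layer. Alexander, Evenbly and Klich~\cite{aek} found an exact hierarchical network for the critical Motzkin chain by giving up the isometric constraints. They also remark that a finite bond dimension supports too few scaling operators for a conformal field theory.

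In this work we determine all translation invariant MERA states of the infinite chain, and we exclude power-law correlations in higher dimensions as well. No Hamiltonian is involved, and the tensors may vary with the site and with the layer.

Section 2 contains the definitions. In Section 3 we estimate the ranks of the reduced density matrices and of the correlations of a MERA. We also show that a translation invariant state of the chain is a matrix product state as soon as its density matrix on $L$ sites has rank at most $L$, for a single value of $L$.

In Section 4 we prove the main theorem: a translation invariant state of the chain, pure or mixed, which admits $C(\log\chi)^2\log\log\chi$ layers of bond dimension $\chi$ is a matrix product state. It follows that MERA, trees and matrix product states of finite bond dimension all yield the same translation invariant states. The proof has two steps. Translation invariance forces correlations to have small rank across gaps much shorter than the network guarantees. Placing many intervals side by side, separated by such gaps, then shows that the rank of a long interval is not much larger than the rank of a gap.

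Section 5 treats the scale invariant MERA. It has been observed that its correlation length must be zero or infinite (see \cite{czg}), and the second alternative is the one for which the ansatz was designed. We prove that for translation invariant pure states only the first occurs.

In the last section we show that in dimension at least two, a translation invariant pure MERA state has finitely supported connected two-point functions, whether or not it is scale invariant. Thus even exponential tails are impossible there. All of our results concern exact representation on the infinite lattice, and they do not conflict with the accuracy of the MERA as an approximation.

\section{Preliminaries}

\subsection{Quantum spin systems}
A \emph{spin system} on $\Z^d$ is a C$^*$-algebra $\fa=\bigotimes_{x\in\Z^d}B(H_x)$, where each $H_x$ is finite-dimensional. We write $\fa_X$ for the subalgebra of observables supported in $X\subseteq\Z^d$, and we measure distances in the supremum norm. If $\omega$ is a state and $X$ is finite, $\rk_\omega(X)$ denotes the rank of the density matrix of $\omega|_{\fa_X}$. If in addition $Y$ is disjoint from $X$, we set
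$$
c_\omega(X,Y)=\dim\{\omega(A\,\cdot\,)|_{\fa_Y} : A\in\fa_X\}.
$$

When all $H_x$ are equal, $\tau_x$ denotes translation by $x$. A translation invariant state $\omega$ is \emph{clustering} if $\omega(A\tau_x(B))\to\omega(A)\omega(B)$ as $|x|\to\infty$, for all $A,B\in\fa$. Translation invariant pure states, and more generally factor states, are clustering \cite[Section 2.6]{br}.

By \emph{the chain} we mean the case $d=1$, $H_x=\C^q$, and we then write $\tau=\tau_1$. We will need the ergodic decomposition in the following form \cite[Section 4.3]{br}.

\begin{thm}\label{ergodic}
Every translation invariant state $\omega$ of the chain can be written as $\omega=\int\varphi\,d\mu(\varphi)$, where $\mu$ is a probability measure carried by translation invariant states $\varphi$ satisfying
$$
\lim_{N\to\infty}\frac1N\sum_{g=1}^N\varphi(A\tau^g(B))=\varphi(A)\varphi(B),\qquad A,B\in\fa.
$$
\end{thm}

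\subsection{Matrix product states}\label{mps-section}
Let $\omega$ be a translation invariant state of the chain. We denote by $\rho_L$ its density matrix on $L$ consecutive sites, and by $K_L\subseteq(\C^q)^{\otimes L}$ the range of $\rho_L$. The range of a density matrix lies in the tensor product of the ranges of its marginals, so
\begin{equation}\label{subproduct}
K_{L+L'}\subseteq K_L\otimes K_{L'}.
\end{equation}
Let $\fa_+=\fa_{[0,\infty)}$ and $\omega_+=\omega|_{\fa_+}$. Following \cite{fnw}, we consider the subspaces
$$
W_L=\{\omega(A\,\cdot\,)|_{\fa_+}:A\in\fa_{[-L,0)}\},\qquad W=\bigcup_{L\geq1}W_L
$$
of $\fa_+^*$, together with the operator $Tf=f\circ\tau$ on $\fa_+^*$. Clearly $\omega_+\in W_L\subseteq W_{L+1}$, and translation invariance gives
\begin{equation}\label{shift}
TW_L\subseteq W_{L+1}.
\end{equation}

\begin{defn}
A translation invariant state $\omega$ of the chain is a \emph{matrix product state} of bond dimension $D$ if there are $v_1,\dots,v_q\in M_D(\C)$ and a density matrix $\rho\in M_D(\C)$ such that $\sum_i v_iv_i^*=I$, $\sum_i v_i^*\rho v_i=\rho$, and
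\begin{equation}\label{mps}
\omega(e_{i_1j_1}\otimes\cdots\otimes e_{i_Lj_L})=\tr(\rho\, v_{i_1}\cdots v_{i_L}v_{j_L}^*\cdots v_{j_1}^*)
\end{equation}
for all $L$ and all matrix units $e_{i_kj_k}$ of $M_q(\C)$.
\end{defn}

These are the purely generated finitely correlated states of \cite{fnw}, with no irreducibility assumed. The right side of \eqref{mps} is a Gram matrix of vectors in $M_D(\C)$, hence $\rank\rho_L\leq D^2$ and the entropy of intervals is bounded. Every $f\in W$ is given by \eqref{mps} with another matrix in place of $\rho$, hence $\dim W\leq D^2$. If $\omega$ is clustering, then $T^g\to0$ on the $T$-invariant space
$$
W^0=\{f\in W: f(I)=0\}.
$$
In that case all eigenvalues of $T|_{W^0}$ have modulus less than one, and correlations decay exponentially.

\subsection{Entanglement renormalization}
We fix integers $s\geq2$ and $w\geq0$, the scale factor and the range of the disentanglers. For $x\in\Z^d$ and $k\geq0$, let $Q^k_x=s^kx+\{0,\dots,s^k-1\}^d$.

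\begin{defn}
Let $\fa$ and $\fa'$ be spin systems on $\Z^d$ with site spaces $H_x$ and $H'_x$. A \emph{layer} is a unital completely positive map $\Phi=\Psi\circ\beta:\fa\to\fa'$, where:
\begin{enumerate}[(i)]
\item $\beta$ is a $*$-automorphism of $\fa$ which maps each $\fa_{\{x\}}$ into $\fa_{\{y:|y-x|\leq w\}}$;
\item $\Psi$ is the tensor product over $x\in\Z^d$ of the maps $A\mapsto V_x^*AV_x$, for some isometries $V_x:H'_x\to\bigotimes_{y\in Q^1_x}H_y$.
\end{enumerate}
\end{defn}

Any circuit of bounded depth made of unitaries of bounded range satisfies (i) for some $w$. In particular, the binary, ternary and modified binary schemes of \cite{ev} are included.

\begin{defn}
A state $\omega$ of a spin system $\fa=\fa^0$ belongs to $\M(\chi,n)$ if there are layers $\Phi_k=\Psi_k\circ\beta_k:\fa^{k-1}\to\fa^k$ for $k=1,\dots,n$, and a state $\omega_n$ of $\fa^n$, such that all sites of $\fa^0,\dots,\fa^n$ have dimension at most $\chi$ and
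$$
\omega=\omega_n\circ\Phi_n\circ\cdots\circ\Phi_1.
$$
We call $\omega$ a \emph{MERA state} if there is a $\chi$ such that $\omega\in\M(\chi,n)$ for all $n$.
\end{defn}

Nothing is assumed about $\omega_n$. We write $\Phi^{(k)}=\Phi_k\circ\cdots\circ\Phi_1$ and $\omega_{k-1}=\omega_k\circ\Phi_k$, so that $\omega=\omega_k\circ\Phi^{(k)}$ for $0\leq k\leq n$. We will use the constants
$$
\kappa=2w+1,\qquad \gamma=\chi^{2(w+1)s}.
$$

\section{Ranks of reduced density matrices}

This section contains two independent groups of results. The first holds for every state in $\M(\chi,n)$, and the second for every translation invariant state of the chain. We begin with two elementary inequalities.

\begin{lem}\label{elementary}
If $\sigma$ is a density matrix on a tensor product of two finite-dimensional Hilbert spaces, with marginals $\sigma_1$ and $\sigma_2$, then $\rank\sigma_1\leq\rank\sigma\cdot\rank\sigma_2$. If $\omega$ is a state of a spin system, $X$ is finite and $Y\cap X=\emptyset$, then $c_\omega(X,Y)\leq\rk_\omega(X)^2$.
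\end{lem}
\begin{proof}
The matrix $\sigma$ is a mixture of $\rank\sigma$ vectors in its range, and each of these has Schmidt rank at most $\rank\sigma_2$. This gives the first inequality. For the second, let $P\in\fa_X$ be the support projection of $\omega|_{\fa_X}$. Then $\omega(AB)=\omega(PAPB)$ for $A\in\fa_X$ and $B\in\fa_Y$.
\end{proof}

The next two statements are versions of Vidal's causal cone and entanglement estimates~\cite{vidal2}, which we prove in order to have explicit constants. For $X\subseteq\Z^d$, let
$$
X^{(k)}=\{x\in\Z^d:\dist(Q^k_x,X)\leq ws^k\},\qquad J_k=\bigcup_{x\in X^{(k)}}Q^1_x.
$$
If $X$ lies in a cube of $s^k$ sites per side, then $X^{(k)}$ has at most $(2w+2)^d$ points.

\begin{lem}\label{cone}
For $k\geq1$ we have $X^{(k-1)}\subseteq J_k$, and $\beta_k$ maps $\fa^{k-1}_{X^{(k-1)}}$ into $\fa^{k-1}_{J_k}$. For $k\geq0$, the map $\Phi^{(k)}$ sends $\fa_X$ into $\fa^k_{X^{(k)}}$. If $\dist(X,Y)\geq\kappa s^k$, then $X^{(k)}\cap Y^{(k)}=\emptyset$ and
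$$
\Phi^{(k)}(AB)=\Phi^{(k)}(A)\,\Phi^{(k)}(B),\qquad A\in\fa_X,\ B\in\fa_Y.
$$
\end{lem}
\begin{proof}
Let $y$ be within distance $w$ of $X^{(k-1)}$, so that $\dist(Q^{k-1}_y,X)\leq2ws^{k-1}\leq ws^k$. If $y\in Q^1_x$, then $Q^{k-1}_y\subseteq Q^k_x$, hence $x\in X^{(k)}$ and $y\in J_k$. This proves the first assertion, and the second follows by induction.

A point of $X^{(i)}\cap Y^{(i)}$ would give $\dist(X,Y)<\kappa s^i$. Under the last hypothesis, these sets are therefore disjoint for all $i\leq k$. The identity follows by induction, because $\Psi_i$ is multiplicative on pairs of observables supported in disjoint unions of blocks $Q^1_x$.
\end{proof}

\begin{prop}\label{ranks}
Let $\omega\in\M(\chi,n)$ and $0\leq j\leq k\leq n$, and suppose that $X$ lies in a cube of $s^k$ sites per side.
\begin{enumerate}[(i)]
\item If $\dist(X,Y)\geq\kappa s^k$, then $c_\omega(X,Y)\leq\chi^{2(2w+2)^d}$.
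\item If $d=1$ and $X$ is an interval, then $\rk_\omega(X)\leq\gamma^{k+1}$, and $c_\omega(X,Y)\leq\gamma^{2(k-j+1)}$ whenever $\dist(X,Y)\geq\kappa s^j$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\dist(X,Y)\geq\kappa s^j$, then Lemmas~\ref{cone} and~\ref{elementary} give
\begin{equation}\label{lift}
c_\omega(X,Y)\leq c_{\omega_j}(X^{(j)},Y^{(j)})\leq\rk_{\omega_j}(X^{(j)})^2.
\end{equation}
Taking $j=k$ proves (i).

For (ii), let $1\leq i\leq k$. If $y\in J_i\setminus X^{(i-1)}$, then $Q^{i-1}_y$ misses $X$, and all its points are within distance $(w+1)s^i$ of $X$. There are at most $2(w+1)s$ such $y$. Since $\beta_i(\fa^{i-1}_{X^{(i-1)}})$ is a unital full matrix subalgebra of $\fa^{i-1}_{J_i}$, a comparison of dimensions shows that
$$
\fa^{i-1}_{J_i}\cong\beta_i(\fa^{i-1}_{X^{(i-1)}})\otimes M_t(\C),\qquad t\leq\gamma.
$$
The density matrix of $\omega_i\circ\Psi_i$ on $J_i$ is an isometric image of that of $\omega_i$ on $X^{(i)}$, so the two have the same rank. Tracing out $M_t(\C)$, we obtain from Lemma~\ref{elementary} that
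$$
\rk_{\omega_{i-1}}(X^{(i-1)})\leq\gamma\,\rk_{\omega_i}(X^{(i)}).
$$
Hence $\rk_{\omega_j}(X^{(j)})\leq\gamma^{k-j}\chi^{2w+2}$, and the bound on $c_\omega(X,Y)$ follows from \eqref{lift}. Finally, $X^{(0)}\setminus X$ has $2w$ points, so $\rk_\omega(X)\leq\gamma^k\chi^{4w+2}\leq\gamma^{k+1}$.
\end{proof}

We now turn to translation invariant states. The following is the combinatorial lemma behind Bergman's gap theorem on the growth of algebras; see \cite[Lemma 2.4]{kl}. A subword always consists of consecutive letters.

\begin{thm}[Bergman]\label{bergman}
Let $\mathcal L$ be a set of words in a finite alphabet which is closed under taking subwords. If for some $L\geq1$ it contains at most $L$ words of length $L$, then it contains at most $L^3$ words of each length $L'\geq L$.
\end{thm}

The second half of the next proof is a known method for producing matrix product states from Cuntz isometries; see Bratteli and Jorgensen~\cite{bj}, Matsui~\cite{matsui} and Ogata~\cite{ogata}. We give the details since our states need not be pure.

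\begin{prop}\label{gap}
Let $\omega$ be a translation invariant state of the chain. If $\rank\rho_L\leq L$ for some $L\geq1$, then $\omega$ is a matrix product state of bond dimension at most $L^6$.
\end{prop}
\begin{proof}
Index the standard basis of $(\C^q)^{\otimes m}$ by words of length $m$, ordered lexicographically. The leading word of a nonzero vector is the largest word with a nonzero coefficient. Let $\mathcal L_m$ be the set of leading words of vectors in $K_m$. Gaussian elimination gives a basis $\{\xi_u:u\in\mathcal L_m\}$ of $K_m$ in which $\xi_u$ has leading word $u$. The vectors $\xi_u\otimes\xi_{u'}$ have the distinct leading words $uu'$, so \eqref{subproduct} implies that $\mathcal L_{m+m'}\subseteq\mathcal L_m\mathcal L_{m'}$. Thus $\bigcup_m\mathcal L_m$ is closed under taking subwords, and Theorem~\ref{bergman} gives $\rank\rho_m\leq L^3$ for all $m\geq L$.

Let $\pi$ be the GNS representation of $\omega_+$, with cyclic vector $\Omega$. Let $M=\pi(\fa_+)''$, and let $P\in M$ be the support of the vector state of $\Omega$. The projection $P$ lies under the image of the support projection of every $\rho_m$. Hence the increasing spaces $P\pi(\fa_{[0,m)})P$ have dimension at most $L^6$, and by weak density $\dim PMP\leq L^6$. The central support of $P$ is $I$, because $\Omega$ is cyclic. Therefore $M$ is a finite direct sum of type I factors.

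Let $M_1=\pi(\fa_{[1,\infty)})''$. Since $M\cong M_q(\C)\otimes M_1$, the algebras $M$ and $M_1$ have the same center. No nonzero central projection annihilates $\Omega$, so $M_1$ acts faithfully on the closure of $M_1\Omega$. By translation invariance and uniqueness of the GNS representation, $\tau$ extends to a $*$-isomorphism $\theta:M\to M_1$ which preserves the state.

Now represent $M$ faithfully on a Hilbert space $H$, each of its factors having multiplicity one. The state is given by a density matrix $\rho\in M$ with support $P$, and $\dim PH\leq\dim PMP\leq L^6$. The isomorphism $A\otimes Z\mapsto\pi(A)\theta(Z)$ from $M_q(\C)\otimes M$ onto $M$ is implemented by a unitary $U:\C^q\otimes H\to H$, since both algebras act with multiplicity one. The isometries $S_i\xi=U(e_i\otimes\xi)$ satisfy $\pi(e_{ij})\theta(Z)=S_iZS_j^*$. Consequently $\theta(Z)=\sum_iS_iZS_i^*$ and
$$
\pi(e_{i_1j_1}\otimes\cdots\otimes e_{i_mj_m})=S_{i_1}\cdots S_{i_m}S_{j_m}^*\cdots S_{j_1}^*.
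$$
The operator $\sum_iS_i^*\rho S_i$ is the partial trace of $U^*\rho U\in M_q(\C)\otimes M$, so it lies in $M$. It equals $\rho$, because $\theta$ preserves the state. In particular $S_i^*PH\subseteq PH$ for all $i$, and the operators $v_i=PS_i|_{PH}$ have the required properties.
\end{proof}

\section{Translation invariance in the one-dimensional case}

Throughout this section, until Theorem~\ref{main} is proved, $\omega\in\M(\chi,n)$ is a translation invariant state of the chain. Let $a$ be a positive integer such that $s^a\geq\gamma^2$, and set
$$
r=s^a,\qquad R(L)=\max_{1\leq L'\leq L}\rank\rho_{L'}.
$$
For $0\leq j\leq k\leq n$, Proposition~\ref{ranks}(ii) gives
\begin{align}
R(s^k)&\leq r^{k+1},\label{P1}\\
\dim T^gW_{s^k}&\leq r^{k-j+1}\quad\text{for all } g\geq\kappa s^j.\label{P2}
\end{align}
Thus an interval has correlations of rank at most $r$ across a gap comparable to its length $\ell$. Our first lemma shows that a gap of length about $\ell^{a/(a+1)}$ is enough. Its proof adapts Kronecker's classical argument on Hankel matrices of finite rank.

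\begin{lem}\label{recurrence}
Suppose that $0\leq j\leq k<n$ and $a(k-j+2)\leq j$, and let $G=(\kappa+1)s^j$. Then $T^GW_{s^k}$ is contained in a $T$-invariant subspace $F$ of dimension at most $r$.
\end{lem}
\begin{proof}
Let $\Delta=s^j$, and for $0\leq i\leq\Delta$ define
$$
U_i=\sum_{m=0}^iT^{\kappa\Delta+m}W_{s^k}.
$$
By \eqref{shift} and the inequality $s^k+\Delta\leq s^{k+1}$, each $U_i$ is contained in $T^{\kappa\Delta}W_{s^{k+1}}$. Hence \eqref{P2} gives $1\leq\dim U_i\leq r^{k-j+2}\leq\Delta$. There are $\Delta+1$ of these increasing spaces, so $U_i=U_{i+1}$ for some $i<\Delta$. The space $U=U_i$ is then $T$-invariant.

Let $F=T^\Delta U$, which contains $T^GW_{s^k}$. Since $\dim U\leq\Delta$, the decreasing sequence $T^mU$ is constant for $m\geq\Delta$. For all such $m$ we have
$$
F=T^mU\subseteq T^{m+\kappa\Delta}W_{s^{k+1}}.
$$
Taking $m=\kappa s^{k+1}$ and applying \eqref{P2} with both indices equal to $k+1$, we find that $\dim F\leq r$.
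\end{proof}

The second lemma converts this information about correlations into a bound on ranks.

\begin{lem}\label{contraction}
Let $G,\ell,L$ and $p\geq2$ be positive integers with $p(L+G+r)\leq\ell$. Suppose that $T^GW_\ell$ is contained in a $T$-invariant subspace $F$ of dimension at most $r$. Then
$$
R(L)\leq r^2\,R(G+r)\,R(\ell)^{1/p}.
$$
\end{lem}
\begin{proof}
The hypotheses remain true if $L$ is decreased, so it suffices to bound $\rank\rho_L$. Given $\mathbf g=(g_1,\dots,g_{p-1})$ with all $g_i\geq G$, let $\sigma_{\mathbf g}$ be the density matrix of $\omega$ on $p$ intervals of length $L$ separated by gaps of $g_1,\dots,g_{p-1}$ sites. We regard all of these matrices as acting on $((\C^q)^{\otimes L})^{\otimes p}$. Call $\mathbf g$ \emph{short} if $g_i<G+r$ for all $i$, and let $\mathcal V$ be the linear span of the $r^{p-1}$ matrices $\sigma_{\mathbf g}$ with $\mathbf g$ short.

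For short $\mathbf g$, the intervals and the gaps together form an interval of length at most $\ell$, and the density matrix on the union of the gaps has rank at most $R(G+r)^{p-1}$. By Lemma~\ref{elementary}, $\rank\sigma_{\mathbf g}\leq R(\ell)R(G+r)^{p-1}$. Therefore
\begin{equation}\label{upper}
\rank\sigma\leq R(\ell)\,\big(rR(G+r)\big)^{p-1}\qquad\text{for all }\sigma\in\mathcal V.
\end{equation}

We claim that $\sigma_{\mathbf g}\in\mathcal V$ for every $\mathbf g$. By the Cayley--Hamilton theorem applied to $T|_F$, for each $g\geq G$ there are scalars $c_m(g)$ such that
$$
T^gf=\sum_{m=0}^{r-1}c_m(g)\,T^{G+m}f\qquad\text{for all } f\in W_\ell.
$$
Suppose that $g_1,\dots,g_{i-1}<G+r$. The first $i$ intervals then lie within an interval of length $\ell$, so
$$
\tr\big(\sigma_{\mathbf g}(A_1\otimes\cdots\otimes A_p)\big)=(T^{g_i}f)(B),
$$
where $f\in W_\ell$ is determined by $A_1,\dots,A_i$ and the gaps between them, and $B\in\fa_+$ by $A_{i+1},\dots,A_p$ and the gaps between them. The scalars $c_m(g_i)$ do not depend on $f$ or $B$. Hence $\sigma_{\mathbf g}$ is a linear combination of the matrices obtained by replacing $g_i$ with $G,\dots,G+r-1$. Doing this for $i=1,\dots,p-1$ in turn proves the claim.

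Let $\mu$ be the measure given by Theorem~\ref{ergodic}. Let $\nu$ be the distribution under $\mu$ of the density matrix of $\varphi$ on $[0,L)$, and let $\Sigma$ be the closed support of $\nu$. We take the Ces\`aro limit of $\sigma_{\mathbf g}$ in $g_1$, then in $g_2$, and so on. Since $\mathcal V$ is closed, dominated convergence shows that
$$
\sigma=\int\varrho^{\otimes p}\,d\nu(\varrho)\in\mathcal V.
$$
A vector in the kernel of $\sigma$ is annihilated by $\varrho^{\otimes p}$ for almost every $\varrho$, and by continuity for every $\varrho\in\Sigma$. Thus $(\rank\varrho)^p\leq\rank\sigma$, and \eqref{upper} yields
\begin{equation}\label{component}
\rank\varrho\leq r\,R(G+r)\,R(\ell)^{1/p}\qquad\text{for all }\varrho\in\Sigma.
\end{equation}

It remains to pass from $\Sigma$ to $\rho_L$. For $A,B\in\fa_{[0,L)}$ we have
$$
\int\tr(\varrho A)\tr(\varrho B)\,d\nu(\varrho)=\lim_{N\to\infty}\frac1N\sum_{g=G}^{G+N-1}(T^gf_A)(B),
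$$
where $f_A=\omega(\tau^{-L}(A)\,\cdot\,)|_{\fa_+}\in W_\ell$. The functionals on the right lie in $F$, so this bilinear form has rank at most $r$. Taking $B=A^*$ shows that its left kernel is the annihilator of $\Sigma$. Hence the span of $\Sigma$ has dimension at most $r$, and $\rho_L=\int\varrho\,d\nu(\varrho)$ is a linear combination of at most $r$ elements of $\Sigma$. The lemma now follows from \eqref{component}.
\end{proof}

Iterating the two lemmas gives our main result.

\begin{thm}\label{main}
There is a constant $C$, depending only on $s$ and $w$, with the following property. For every $\chi\geq3$ there is an integer $n_0\leq C(\log\chi)^2\log\log\chi$ such that every translation invariant state of the chain in $\M(\chi,n_0)$ is a matrix product state of bond dimension at most $s^{6n_0}$.
\end{thm}
\begin{proof}
Let $h$ be the least integer with $s^h\geq\kappa+2$. Let $b$ be the least integer such that $b\geq\max(10,2h+4)$ and $a=2^b$ satisfies $s^a\geq\gamma^2$. Set
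$$
n_0=40a^2b,\qquad p=s^{3b}.
$$
Since $a=O(\log\chi)$, the integer $n_0$ has the stated size. Since $b\geq10$, we have $a\geq40b$, and so $p\geq a^3\geq n_0$.

Let $\omega\in\M(\chi,n_0)$ be translation invariant. For an integer $t$, write $t'=t+\lceil t/(2a)\rceil$. We claim that
\begin{equation}\label{step}
R(s^{t'})\leq r^3R(s^t)\qquad\text{whenever } 8ab\leq t<20a^2b.
\end{equation}
Put $j=t-h$ and $k=t'+3b+1$. Then
$$
k+1\leq20a^2b+10ab+3b+2\leq n_0.
$$
Furthermore $a(3b+h+4)+h\leq4ab\leq t/2$, so that
$$
a(k-j+2)\leq t/2+a(3b+h+4)\leq t-h=j.
$$
Thus Lemma~\ref{recurrence} applies, with $G=(\kappa+1)s^j$. The last inequality also gives $a\leq j$, hence $G+r\leq(\kappa+2)s^j\leq s^t$ and
$$
p(s^{t'}+G+r)\leq2s^{3b+t'}\leq s^k.
$$
We may therefore use Lemma~\ref{contraction} with $L=s^{t'}$ and $\ell=s^k$. By \eqref{P1} we have $R(s^k)^{1/p}\leq r^{(k+1)/p}\leq r$, and \eqref{step} follows.

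Now let $t_0=8ab$ and $t_{i+1}=t_i'$, and let $m$ be the first index with $t_m\geq20a^2b$. The estimate for $k$ above shows that $t_m\leq n_0$. The sequence at least doubles in every $2a$ steps, and $20a^2b/t_0\leq2^{b+2}$. Hence $m\leq2a(b+2)\leq3ab$. By \eqref{P1} and \eqref{step},
$$
\log_sR(s^{t_m})\leq a(t_0+1)+3am\leq18a^2b\leq t_m.
$$
In other words, $\rank\rho_L\leq L$ for $L=s^{t_m}\leq s^{n_0}$. Proposition~\ref{gap} completes the proof.
\end{proof}

\begin{cor}\label{equivalence}
For a translation invariant state $\omega$ of the chain, the following are equivalent:
\begin{enumerate}[(i)]
\item $\omega$ is a matrix product state.
\item $\omega$ is a MERA state in which every $\beta_k$ is the identity.
\item $\omega$ is a MERA state.
\item $\omega\in\M(\chi_n,n)$ for infinitely many $n$, where $\log\chi_n=o\big(\sqrt{n/\log n}\,\big)$.
\end{enumerate}
\end{cor}
\begin{proof}
That (i) implies (ii) is the blocking procedure of Verstraete, Cirac, Latorre, Rico and Wolf~\cite{vclrw}. For $k\geq1$, take $K_{s^k}$ as the site space of $\fa^k$, and take the inclusions provided by \eqref{subproduct} as the isometries. The state $\omega$ is supported on $K_{s^k}$ in each block $Q^k_x$, so it factors through $\Phi^{(k)}$. If $\omega$ has bond dimension $D$, then all sites have dimension at most $\max(q,D^2)$.

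Clearly (ii) implies (iii), and (iii) implies (iv). In (iv) we may assume that $\chi_n\geq3$. Then $(\log\chi_n)^2\log\log\chi_n=o(n)$, and Theorem~\ref{main} gives (i).
\end{proof}

\begin{remark}
The corollary excludes states which satisfy the polynomial rank bound \eqref{P1}, and which therefore have at most logarithmic entanglement for every R\'enyi entropy. Coherent versions of renewal processes provide examples. Let $(p_m)_{m\geq1}$ be the probability distribution proportional to $m^{-3}$, and let $\psi=\sum_m\sqrt{p_m}\,\delta_m\in\ell^2(\mathbb N)$. Let $u_0$ be the backward shift, let $u_1=|\psi\rangle\langle\delta_1|$, and set
$$
\rho=c\sum_{j\geq0}u_0^j\,|\psi\rangle\langle\psi|\,(u_0^*)^j,\qquad c^{-1}=\sum_mmp_m.
$$
Then $\tr\rho=1$, $\sum_iu_i^*u_i=I$ and $\sum_iu_i\rho u_i^*=\rho$, so \eqref{mps} with $v_i=u_i^*$ defines a translation invariant state of a chain of qubits. As $u_1$ has rank one, each product of $L$ of the $u_i$ is a multiple of $u_0^L$ or of some $u_0^iu_1u_0^j$ with $i+j<L$. Hence $\rank\rho_L\leq1+L(L+1)/2$. On the other hand, the word $10^{m-1}1$ has probability $cp_m$, and this sequence satisfies no linear recurrence with constant coefficients. The state is therefore not a matrix product state, and so it is not a MERA state.
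\end{remark}

\section{Correlations in the scale invariant case}

A layer between spin systems on $\Z$, each having a single site space, will be called \emph{homogeneous} if $\Phi\circ\tau^s=\tau\circ\Phi$. As in \cite{ev}, a scale invariant network repeats one such layer, and we allow finitely many other layers below it.

\begin{defn}
A state $\omega$ of the chain is a \emph{scale invariant MERA state} if $\omega=\varphi\circ\Phi_m\circ\cdots\circ\Phi_1$, where $m\geq0$, the layers $\Phi_1,\dots,\Phi_m$ are homogeneous, and $\varphi$ is a state of $\fa^m$ satisfying $\varphi\circ\Phi=\varphi$ for some homogeneous layer $\Phi:\fa^m\to\fa^m$.
\end{defn}

Setting $\Phi_k=\Phi$ for $k>m$, we have $\omega=\varphi\circ\Phi^{(k)}$ for all $k\geq m$. In particular $\omega$ is a MERA state.

\begin{thm}\label{scale}
Let $\omega$ be a scale invariant MERA state of the chain which is translation invariant and clustering. Then there is an integer $g$ such that
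$$
\omega(AB)=\omega(A)\,\omega(B)\qquad\text{for all } A\in\fa_{(-\infty,0)},\ B\in\fa_{[g,\infty)}.
$$
\end{thm}
\begin{proof}
By Corollary~\ref{equivalence}, $\omega$ is a matrix product state. As noted in Section~\ref{mps-section}, the space $W^0$ is then finite-dimensional and the eigenvalues of $T|_{W^0}$ have modulus less than one. Since $f-f(I)\omega_+\in W^0$ for every $f\in W$, it suffices to prove that $T|_{W^0}$ is nilpotent.

Suppose instead that $Tf=zf$, where $0\neq f\in W^0$ and $0<|z|<1$. Write $f=\omega(A\,\cdot\,)|_{\fa_+}$ with $A$ local, and choose a local $B\in\fa_+$ with $f(B)=1$. Let $X$ be a finite set containing both supports, and let $A_k=\Phi^{(k)}(A)$ and $B_k=\Phi^{(k)}(B)$. For large $k$, the sets $X$ and $X+(\kappa+1)s^k$ are at distance at least $\kappa s^k$. By Lemma~\ref{cone} and homogeneity,
$$
y_k:=z^{(\kappa+1)s^k}=\omega\big(A\,\tau^{(\kappa+1)s^k}(B)\big)=\varphi\big(A_k\,\tau^{\kappa+1}(B_k)\big).
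$$
For large $k$ we also have $X^{(k)}\subseteq[-w-1,w]$. Thus the tensors $A_k\otimes B_k$ eventually lie in a fixed finite-dimensional space, and each is obtained from the previous one by applying $\Phi\otimes\Phi$. It follows that for large $k$ the numbers $y_k$ satisfy a nontrivial linear recurrence with constant coefficients. But $y_{k+1}/y_k\to0$, so the first nonzero term of such a recurrence dominates all the others. This is a contradiction.
\end{proof}

\section{Correlations in the higher-dimensional case}

On the chain, exponentially decaying correlations survive because the shift is a proper endomorphism of $\fa_+$. When $d\geq2$, translations parallel to the boundary of a half-space are automorphisms of its algebra, and this leads to a stronger conclusion without scale invariance. By a \emph{half-space} we mean a set of the form $\{x\in\Z^d:\pm x_i\geq c\}$.

\begin{thm}\label{higher}
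Let $d\geq2$, let $\omega\in\M(\chi,n)$ be translation invariant and clustering, and let $N=\chi^{2(2w+2)^d}$. Suppose that $X$ is a cube of $\ell$ sites per side, where $\ell+N\leq s^n$, and that $Y$ is a half-space with $\dist(X,Y)\geq\kappa s(\ell+N)$. Then
$$
\omega(AB)=\omega(A)\,\omega(B)\qquad\text{for all } A\in\fa_X,\ B\in\fa_Y.
$$
\end{thm}
\begin{proof}
Let $e$ be a coordinate vector such that $Y+e=Y$. Since $\tau_e$ is an automorphism of $\fa_Y$, the operator $Sf=f\circ\tau_e$ is an isometry of $\fa_Y^*$. Replacing $A$ by $A-\omega(A)I$, we may assume that $\omega(A)=0$. Let $f=\omega(A\,\cdot\,)|_{\fa_Y}$, so that
$$
S^jf=\omega(\tau_{-je}(A)\,\cdot\,)|_{\fa_Y},\qquad j\geq0.
$$

Let $k$ be the least integer with $s^k\geq\ell+N$. Then $k\leq n$ and $s^k\leq s(\ell+N)$. The union of the sets $X-je$ for $0\leq j\leq N$ lies in a cube of $s^k$ sites per side, and its distance from $Y$ is at least $\kappa s^k$. By Proposition~\ref{ranks}(i), the functionals $f,Sf,\dots,S^Nf$ are linearly dependent. Hence all the $S^jf$ lie in one finite-dimensional space. By clustering they tend to zero pointwise, and therefore in norm. Since $S$ is an isometry, $f=0$.
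\end{proof}

\begin{cor}
Let $\omega$ be a translation invariant clustering state on $\Z^d$, $d\geq2$. Suppose that there are local observables $A$ and $B$ such that $\omega(A\tau_x(B))\neq\omega(A)\omega(B)$ for infinitely many $x$. If $A$ is supported in a cube of $\ell$ sites per side and $\omega\in\M(\chi,n)$, then
$$
\chi^{2(2w+2)^d}>s^n-\ell.
$$
In particular, $\omega$ is not a MERA state.
\end{cor}
\begin{proof}
For all but finitely many $x$, the support of $\tau_x(B)$ lies in a half-space at distance at least $\kappa s(\ell+N)$ from the cube. Theorem~\ref{higher} therefore rules out $\ell+N\leq s^n$.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{main} and~\ref{higher} use the network only through the inequalities of Proposition~\ref{ranks}. These pass to weak-$*$ limits, since rank is lower semicontinuous and $c_\omega(X,Y)$ is the supremum of $c_\omega(X,Y')$ over finite $Y'\subseteq Y$. Their proof involves only the causal cones of the sets concerned. Both theorems therefore hold for every translation invariant thermodynamic limit of networks on finite tori with the stated bond dimension and number of layers, even when the finite networks are not themselves translation invariant.
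\end{remark}

\end{document}
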